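\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bz}{\boldsymbol{z}}
\DeclareMathOperator*{\Ex}{\mathbf{E}}

\title{Back to trace reconstruction:\\
A short proof of population recovery from the deletion channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{population recovery from the deletion channel}, a learner must estimate a distribution supported on $\ell$ unknown $n$-bit strings, from draws in which each bit has been deleted with probability $\delta$. Ban, Chen, Freilich, Servedio and Sinha proved that, for every $\delta<1$, total variation error $\eps$ can be achieved with $\eps^{-2}(2/(1-\delta))^{\sqrt n\,(\log n)^{O(\ell)}}$ samples.

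We give a short, elementary and self-contained proof of this theorem, which also lowers the exponent to $O(\ell\sqrt n\log(2\ell n))$. The proof splits each sample into $2\ell-1$ independent, sparser traces of the same string, and uses each of them to cancel one unwanted string from the mixture. This reduces the problem to distinguishing two strings, which a classical argument does with one Chebyshev polynomial.

The reduction accepts any trace reconstruction bound as a black box. With the recent quasipolynomial bounds it gives quasipolynomial sample complexity for populations of polylogarithmic size, at any constant deletion rate.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Population recovery} \cite{DRWY12,WY16} asks for an estimate of an unknown distribution $\bX$ over $\zo^n$ when every draw from $\bX$ is observed through a noisy channel. Ban, Chen, Freilich, Servedio and Sinha \cite{BCF19} posed the problem for the \emph{deletion channel}. This channel removes each bit independently with probability $\delta$ and returns the remaining subsequence, which is called a \emph{trace}. The distribution $\bX$ is promised to be supported on at most $\ell$ strings, and the case $\ell=1$ is the \emph{trace reconstruction} problem. We write $\rho=1-\delta$ for the retention probability.

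\medskip\noindent
{\bf Known bounds on population recovery.}
The main theorem of \cite{BCF19} is that, for every $0<\delta<1$,
\begin{equation}\label{eq:old}
\frac1{\eps^2}\cdot\left(\frac2{1-\delta}\right)^{\sqrt n\,\cdot\,(\log n)^{O(\ell)}}
\end{equation}
samples suffice to learn $\bX$ to total variation distance $\eps$. That paper also has a lower bound of $n^{\Omega(\ell)}$, for constant $\delta$ and $\ell\le n^{0.499}$, which we do not revisit.

Narayanan \cite{Nar21} found a second approach, which needs $\eps^{-2}\exp(O(n^{1/3}(\log n)^{2/3}\ell^2\rho^{-2/3}))$ samples and also leads to a subexponential-time algorithm. For $\rho\le 1/(2\sqrt n)$ he obtains the bound $\eps^{-O(\log(1/\rho))}\rho^{-O(\ell^3\sqrt n\log n)}$ by an additional reduction. As he notes, his results improve on (\ref{eq:old}) except when $\rho$ and $\eps$ are both very small.

\medskip\noindent
{\bf Known bounds on trace reconstruction.}
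For $\ell=1$ and constant $\delta$, the upper bound $\exp(O(n^{1/3}))$ of \cite{DOS17,NP17} was improved to $\exp(\tilde O(n^{1/5}))$ by Chase \cite{Cha21}, and recently to a quasipolynomial by Burudgunte, Valiant and Wang \cite{BVW26}; see also \cite{Ope26}. Each of the two population recovery proofs above takes one particular method for $\ell=1$ and rebuilds it for mixtures. We show that such rebuilding is unnecessary.

\subsection{Our results}

\noindent{\bf The main theorem.}
We reprove the upper bound of \cite{BCF19} over its whole range of parameters, with a better dependence on $\ell$.

\begin{theorem}[Learning a mixture of $\ell$ strings from traces]\label{thm:main}
Let $n,\ell\ge1$ and $0<\delta,\eps<1$. There is an algorithm which, for any distribution $\bX$ supported on at most $\ell$ strings in $\zo^n$, takes
\begin{equation}\label{eq:new}
\frac1{\eps^2}\cdot\left(\frac2{1-\delta}\right)^{O(\ell\sqrt n\,\log(2\ell n))}
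\end{equation}
independent draws from $\bX$, each passed through the deletion channel with rate $\delta$, and with probability at least $0.99$ outputs a distribution $\tilde\bX$ on at most $\ell$ strings such that $\dtv(\bX,\tilde\bX)\le\eps$.
\end{theorem}

The bound (\ref{eq:new}) implies (\ref{eq:old}), since $O(\ell\log(2\ell n))\le O(\ell^2\log n)\le(\log n)^{O(\ell)}$ for all $\ell\ge1$ and $n\ge3$. (For $n\le2$ the expression $(\log n)^{O(\ell)}$ is degenerate.)

\medskip\noindent{\bf A reduction to two strings.}
Theorem~\ref{thm:main} comes from the following general statement.

\begin{theorem}[From two strings to mixtures]\label{thm:reduction}
Let $r=2\ell-1$. Suppose that, at retention probability $\rho/r$, the trace distributions of any two distinct strings in $\zo^n$ have total variation distance at least $\gamma\in(0,1]$. Then the guarantee of Theorem~\ref{thm:main} can be achieved with
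$O\big(\ell^3n/(\eps^2\gamma^{2r})\big)$ samples.
\end{theorem}

Section~\ref{sec:upper} proves both theorems in full. Section~\ref{sec:more}, which is not needed for Theorem~\ref{thm:main}, inserts the bounds of \cite{DOS17,BVW26,Ope26} into Theorem~\ref{thm:reduction}.

\section{Our techniques}\label{sec:techniques}

The difficulty with mixtures is cancellation. The difference of two strings is a $\{-1,0,1\}$-vector, so its first nonzero entry is as large as any later one. The difference of two mixtures involves arbitrary real weights, which can cancel at many scales.

To control these scales, \cite{BCF19} restricts to $O(\log\ell)$ coordinates, covers and groups the resulting values, projects them randomly to a line, and runs an induction over the groups. It then builds a multivariate polynomial and converts it into subsequence counts by three changes of basis. The proof in \cite{Nar21} constructs unbiased estimators for the powers of $\sum_t x_t\zeta^t$ at complex points $\zeta$ and bounds their size. It then bounds the least singular value of a Vandermonde matrix, using a complex-analytic theorem of Borwein and Erd\'elyi \cite{BE97}. Our proof needs none of these steps. It compares strings only two at a time, and the weights enter once, at the end, by linearity.

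\subsection{Warm-up: two traces of the same string}

An example from \cite{BCF19} shows why mixtures seem to need new methods. The uniform distributions on $\{0^n,1^n\}$ and on $\{0^{n/2}1^{n/2},1^{n/2}0^{n/2}\}$ give the same mean to every bit of the trace. Suppose, however, that a sample consisted of \emph{two} independent traces of the same string, with retention probability $\sigma$, containing $\boldsymbol a$ and $\boldsymbol b$ ones respectively. Then $(\boldsymbol a-\sigma n/2)(\boldsymbol b-\sigma n/2)$ would have mean $(\sigma n/2)^2$ under the first mixture and mean $0$ under the second. Independent traces let us multiply expectations, and a product vanishes as soon as one factor does.

\subsection{Ingredients in the proof of Theorem~\ref{thm:main}}

There are three ingredients, and each has a precedent.

\begin{enumerate}
\item[(A)] \emph{Splitting} (Lemma~\ref{lem:split}). One trace with retention probability $\rho$ can be turned into $r$ independent traces of the same string with retention probability $\rho/r$. This device appears in \cite{BVW26}, where up to three simulated traces are used in each step of an induction for $\ell=1$.

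\item[(B)] \emph{Isolation} (Lemma~\ref{lem:isolate}). To measure the weight of $x$ in the presence of $y^1,\dots,y^r$, we apply to the $j$th trace a test with mean $0$ on $y^j$ and mean at least $\gamma$ on $x$, and multiply the results, as in Lagrange interpolation. This is a quantitative form of the known fact that groups of $2\ell-1$ draws from a common component identify a mixture of $\ell$ components \cite{RSS14,VS19}. For the deletion channel, the closest precedent is the use of moments of order up to $2\ell$ in \cite{Nar21}.

\item[(C)] \emph{Two strings} (Lemma~\ref{lem:two}). Distinct strings differ in some count of subsequences of length $O(\sqrt n)$, and this gives a lower bound on $\gamma$. The argument is that of Krasikov and Roditty \cite{KR97}, with a polynomial of the kind introduced by Borwein, Erd\'elyi and K\'os \cite{BEK99}. Subsequence counts were applied to traces in \cite{MPV14,BCF19}. We include the whole proof.
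\end{enumerate}

Our contribution is the observation that (A) and (B) together reduce population recovery to the two-string problem. We have not found this reduction in earlier work.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.}
We write $[r]=\{1,\dots,r\}$. Positions in a string are numbered from $0$, and $\log$ is the binary logarithm. Random variables and distributions over strings are set in bold.

\medskip\noindent{\bf Distributions.}
For distributions $\bP,\bQ$ on a finite set,
\[
\dtv(\bP,\bQ)=\frac12\sum_z|\bP(z)-\bQ(z)|=\max_E\big(\bP(E)-\bQ(E)\big).
\]
If a function takes values in $[0,B]$, then its means under $\bP$ and $\bQ$ differ by at most $B\cdot\dtv(\bP,\bQ)$. Hoeffding's inequality says that the average of $M$ independent $[-1,1]$-valued random variables is within $\xi$ of its mean except with probability at most $2e^{-M\xi^2/2}$.

\medskip\noindent{\bf Traces.}
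We write $\Tr_\sigma(x)$ for the distribution of the subsequence of $x$ obtained by keeping each bit independently with probability $\sigma$. The learner's samples thus come from $\Tr_\rho(\bX):=\sum_x\bX(x)\Tr_\rho(x)$. As in \cite{BCF19}, the learner knows $n,\ell,\delta$ and $\eps$, and only the number of samples is counted.

\section{Upper bounds for mixtures of at most $\ell$ strings}\label{sec:upper}

Section~\ref{sec:split} shows how to split a trace. Section~\ref{sec:alg} states two further lemmas and derives Theorems~\ref{thm:reduction} and~\ref{thm:main} from them. These lemmas are proved in Sections~\ref{sec:isolate} and~\ref{sec:two}. Throughout,
\[
r=2\ell-1\qquad\text{and}\qquad\sigma=\rho/r .
\]

\subsection{Splitting a trace}\label{sec:split}

\begin{lemma}\label{lem:split}
There is a randomized map $\Split$ such that, for every $x\in\zo^n$, if $\bz\sim\Tr_\rho(x)$ then $\Split(\bz)=(\bz^1,\dots,\bz^r)$ consists of $r$ independent draws from $\Tr_\sigma(x)$.
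\end{lemma}

\begin{proof}
Let $\mu$ be the law of a random subset of $[r]$ that contains each element independently with probability $\sigma$. The nonempty sets have total mass at most $r\sigma=\rho$. So there is a distribution $\nu$ on subsets of $[r]$ with $\nu(L)=\mu(L)/\rho$ for all $L\ne\emptyset$. The map $\Split$ gives each bit of $\bz$ an independent label drawn from $\nu$, and lets $\bz^j$ be the subsequence of bits whose labels contain $j$.

For the analysis, give the label $\emptyset$ to each bit of $x$ that the channel deleted. The labels of the $n$ bits of $x$ are then independent. Each equals a given $L\neq\emptyset$ with probability $\rho\,\nu(L)=\mu(L)$, and so has law $\mu$. Hence the $nr$ events ``bit $t$ of $x$ is kept in $\bz^j$'' are mutually independent, each with probability $\sigma$.
\end{proof}

\subsection{Main algorithm}\label{sec:alg}

The algorithm uses statistics that detect one string of a small set and ignore the others.

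\begin{lemma}\label{lem:isolate}
Let $\gamma$ be as in Theorem~\ref{thm:reduction}. For every $U\subseteq\zo^n$ with $|U|\le2\ell$ and every $x\in U$, there is a function $F_{U,x}:\zo^{\le n}\to[-1,1]$ whose mean is at least $\gamma^r$ under $\Tr_\rho(x)$, and is $0$ under $\Tr_\rho(y)$ for every $y\in U\setminus\{x\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\xi=\eps\gamma^r/(2\ell)$. The algorithm draws
\[
M=\big\lceil2\xi^{-2}\ln(200\cdot2^{2\ell n})\big\rceil=O\big(\ell^3n/(\eps^2\gamma^{2r})\big)
\]
samples. Call a distribution $\tilde\bX$ on at most $\ell$ strings \emph{consistent} if the mean of every $F_{U,x}$ under $\Tr_\rho(\tilde\bX)$ is within $\xi$ of its average over the samples. The algorithm outputs any consistent distribution, if there is one. (This amounts to one linear program for each candidate support.)

There are at most $2^{2\ell n}$ pairs $(U,x)$, since each is described by a list of $2\ell$ strings, possibly with repetitions, that starts with $x$. By Hoeffding's inequality and a union bound, $\bX$ itself is consistent with probability at least $0.99$. Suppose that it is, let $\tilde\bX$ be the output, and take $U=\supp(\bX)\cup\supp(\tilde\bX)$. For each $x\in U$,
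\[
2\xi\ \ge\ \Big|\sum_{w\in U}\big(\bX(w)-\tilde\bX(w)\big)\Ex_{\bz\sim\Tr_\rho(w)}[F_{U,x}(\bz)]\Big|
\ \ge\ \gamma^r\,\big|\bX(x)-\tilde\bX(x)\big| .
\]
The first inequality holds because both distributions are consistent, and the second because, by Lemma~\ref{lem:isolate}, only the term $w=x$ survives. Summing over $x\in U$ gives $\dtv(\bX,\tilde\bX)\le2\ell\xi/\gamma^r=\eps$.
\end{proof}

It remains to supply a value of $\gamma$.

\begin{lemma}\label{lem:two}
Any two distinct strings $x,y\in\zo^n$ satisfy $\dtv(\Tr_\sigma(x),\Tr_\sigma(y))\ge(\sigma/n)^{4\sqrt n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} with $\gamma=(\sigma/n)^{4\sqrt n}$. Since $r\le2\ell$, the number of samples is at most $O(\ell^3n/\eps^2)\cdot(2\ell n/\rho)^{16\ell\sqrt n}=\eps^{-2}(2\ell n/\rho)^{O(\ell\sqrt n)}$. This gives (\ref{eq:new}), because $2\ell n/\rho\le(2/\rho)^{\log(2\ell n)}$.
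\end{proof}

\subsection{Proof of Lemma~\ref{lem:isolate}}\label{sec:isolate}

Write $\bP_w=\Tr_\sigma(w)$ and $U\setminus\{x\}=\{y^1,\dots,y^q\}$, where $q\le r$. For each $j\in[q]$, choose a set $E_j\subseteq\zo^{\le n}$ with $\bP_x(E_j)-\bP_{y^j}(E_j)\ge\gamma$. Define
\[
F_{U,x}(z)=\Ex_{(\bz^1,\dots,\bz^r)\sim\Split(z)}\Bigg[\prod_{j=1}^q\Big(\mathbf 1[\bz^j\in E_j]-\bP_{y^j}(E_j)\Big)\Bigg]\in[-1,1].
\]
By the independence in Lemma~\ref{lem:split}, every $w\in\zo^n$ satisfies
\[
\Ex_{\bz\sim\Tr_\rho(w)}[F_{U,x}(\bz)]=\prod_{j=1}^q\big(\bP_w(E_j)-\bP_{y^j}(E_j)\big).
\]
If $w=y^j$, the $j$th factor is $0$. If $w=x$, the product is at least $\gamma^q\ge\gamma^r$.\qed

\subsection{Proof of Lemma~\ref{lem:two}}\label{sec:two}

For a string $w$ of length at most $n$ and an integer $k\ge0$, let $N_k(w)=\sum_tw_t\binom tk$. This counts the sets of $k+1$ positions of $w$ whose last position holds a $1$, so it is an integer in $[0,n^{k+1}]$. Each such set survives in a trace with probability $\sigma^{k+1}$, so the mean of $N_k$ under $\Tr_\sigma(w)$ is $\sigma^{k+1}N_k(w)$. Therefore
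\[
N_k(x)\ne N_k(y)\quad\Longrightarrow\quad\dtv(\Tr_\sigma(x),\Tr_\sigma(y))\ge(\sigma/n)^{k+1},
\]
and it suffices to find such a $k$ with $k+1\le4\sqrt n$.

Let $m=\lceil\sqrt{2n}\,\rceil$, and let $T_m$ be the Chebyshev polynomial of degree $m$. Its defining identity $T_m(\cos\theta)=\cos m\theta$ gives $T_m(1)=1$, $T_m'(1)=m^2$, and $|T_m|\le1$ on $[-1,1]$. Hence
\[
g(u)=\frac{n}{2m^2u}\Big(1-T_m\big(1-2u/n\big)\Big)
\]
is a polynomial of degree $m-1$, with $g(0)=1$ and $|g(u)|\le n/(m^2u)\le1/(2u)$ for $0<u\le n$. If $s$ is the first position at which $x$ and $y$ differ, then
\[
\Big|\sum_{t=0}^{n-1}(x_t-y_t)\,g(t-s)^2\Big|\ \ge\ 1-\sum_{u\ge1}\frac1{4u^2}\ >\ 0 .
\]
As a polynomial in $t$, $g(t-s)^2$ is a linear combination of $\binom t0,\dots,\binom t{2m-2}$. So for some $k\le2m-2$, the sum $\sum_t(x_t-y_t)\binom tk=N_k(x)-N_k(y)$ is nonzero. Finally, $k+1\le2m-1\le2\sqrt{2n}+1\le4\sqrt n$.\qed

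\section{Upper bounds from known trace reconstruction results}\label{sec:more}

Any bound for trace reconstruction can take the place of Lemma~\ref{lem:two}.

\begin{corollary}\label{cor:blackbox}
Suppose that every string in $\zo^n$ can be reconstructed with probability at least $2/3$ from $K$ traces with retention probability $\sigma=\rho/(2\ell-1)$. Then the guarantee of Theorem~\ref{thm:main} can be achieved with $O\big(\ell^3n\,(3K)^{4\ell-2}/\eps^2\big)$ samples.
\end{corollary}

\begin{proof}
Let $x\ne y$. The reconstruction algorithm outputs $x$ with probability at least $2/3$ on traces of $x$, and at most $1/3$ on traces of $y$. Total variation distance is subadditive over independent draws, so $K\cdot\dtv(\Tr_\sigma(x),\Tr_\sigma(y))\ge1/3$. Apply Theorem~\ref{thm:reduction} with $\gamma=1/(3K)$.
\end{proof}

We record three instances, for $n,\ell\ge2$. The last two rely on recent preprints.

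\begin{enumerate}
\item De, O'Donnell and Servedio \cite{DOS17} show that $K=\exp(O((n/\sigma)^{1/3}))$ suffices when $C/\sqrt n\le\sigma\le1/2$, for an absolute constant $C$. So for $\rho\ge2C\ell/\sqrt n$, population recovery needs at most
\[
\eps^{-2}\exp\big(O(\ell^{4/3}(n/\rho)^{1/3})\big)
\]
samples. In this range, this improves the sample bound of \cite{Nar21} quoted in Section~\ref{sec:intro}.

\item Burudgunte, Valiant and Wang \cite{BVW26} show that $K=\exp(\sigma^{-7/3}(\log n)^c)$ suffices for every $\sigma>0$, where $c$ is an absolute constant that we may take to be at least $1$. This gives
\[
\eps^{-2}\exp\big(O(\ell^{10/3}\rho^{-7/3}(\log n)^c)\big).
\]

\item The preprint \cite{Ope26} shows that $K=\exp(O(\sigma^{-1}(\ln n)^3(1+\ln\ln(2n))^6))$ suffices for every $\sigma>0$. This gives
\[
\eps^{-2}\exp\big(O(\ell^2\rho^{-1}(\ln n)^3(1+\ln\ln(2n))^6)\big).
\]
\end{enumerate}

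For constant $\delta$ and $\eps$, each of the last two bounds is quasipolynomial in $n$ whenever $\ell$ is polylogarithmic in $n$. By the $n^{\Omega(\ell)}$ lower bound of \cite{BCF19}, no quasipolynomial bound can hold for superpolylogarithmic $\ell$ when $\eps\le0.49$.

\begin{thebibliography}{DRWY12}

\bibitem[BCF$^+$19]{BCF19}
F.~Ban, X.~Chen, A.~Freilich, R.~A. Servedio, and S.~Sinha.
Beyond trace reconstruction: Population recovery from the deletion channel.
In \emph{FOCS}, 2019. arXiv:1904.05532.

\bibitem[BE97]{BE97}
P.~Borwein and T.~Erd\'elyi.
Littlewood-type problems on subarcs of the unit circle.
\emph{Indiana Univ. Math. J.}, 46, 1997.

\bibitem[BEK99]{BEK99}
P.~Borwein, T.~Erd\'elyi, and G.~K\'os.
Littlewood-type problems on $[0,1]$.
\emph{Proc. London Math. Soc.}, 79, 1999.

\bibitem[BVW26]{BVW26}
A.~Burudgunte, P.~Valiant, and H.~Wang.
Quasipolynomial trace reconstruction.
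arXiv:2607.04073, 2026.

\bibitem[Cha21]{Cha21}
Z.~Chase.
Separating words and trace reconstruction.
In \emph{STOC}, 2021.

\bibitem[DOS17]{DOS17}
A.~De, R.~O'Donnell, and R.~A. Servedio.
Optimal mean-based algorithms for trace reconstruction.
In \emph{STOC}, 2017. arXiv:1612.03148.

\bibitem[DRWY12]{DRWY12}
Z.~Dvir, A.~Rao, A.~Wigderson, and A.~Yehudayoff.
Restriction access.
In \emph{ITCS}, 2012.

\bibitem[KR97]{KR97}
I.~Krasikov and Y.~Roditty.
On a reconstruction problem for sequences.
\emph{J. Combin. Theory Ser.~A}, 77, 1997.

\bibitem[MPV14]{MPV14}
A.~McGregor, E.~Price, and S.~Vorotnikova.
Trace reconstruction revisited.
In \emph{ESA}, 2014.

\bibitem[Nar21]{Nar21}
S.~Narayanan.
Improved algorithms for population recovery from the deletion channel.
In \emph{SODA}, 2021. arXiv:2004.06828.

\bibitem[NP17]{NP17}
F.~Nazarov and Y.~Peres.
Trace reconstruction with $\exp(O(n^{1/3}))$ samples.
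In \emph{STOC}, 2017.

\bibitem[Ope26]{Ope26}
OpenAI.
A latest-anchor induction with spectrally compact masks for worst-case trace reconstruction.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[RSS14]{RSS14}
Y.~Rabani, L.~J. Schulman, and C.~Swamy.
Learning mixtures of arbitrary distributions over large discrete domains.
In \emph{ITCS}, 2014. arXiv:1212.1527.

\bibitem[VS19]{VS19}
R.~A. Vandermeulen and C.~D. Scott.
An operator theoretic approach to nonparametric mixture models.
\emph{Ann. Statist.}, 47, 2019. arXiv:1607.00071.

\bibitem[WY16]{WY16}
A.~Wigderson and A.~Yehudayoff.
Population recovery and partial identification.
\emph{Machine Learning}, 102, 2016.

\end{thebibliography}

\end{document}
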